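# Exact scaling of the heat current in disordered quantum harmonic chains with Redfield baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic heat current through a quantum harmonic chain of $n$ random masses between two Redfield baths with spectral exponent $\nu>0$. For the gapped chain, Žunkovič and Prosen observed numerically a universal decay close to $n^{-1.4}$. We prove that the decay is $n^{-3/2}$ for every $\nu$, every coupling strength and every boundary condition, and we compute the amplitude. For non-ohmic baths the amplitude can remain random as $n\to\infty$, so that the current is not self-averaging. For the gapless chain with fixed ends universality fails: the current decays as $n^{-1-\nu/2}$, with an explicit deterministic amplitude.

## 1. Introduction

Which microscopic mechanisms produce Fourier's law is a long-standing question [1, 2]. The harmonic chain with random masses isolates one of them, scattering by disorder. The ordered chain is ballistic [3]. Random masses localize the modes, but the localization length diverges at long wavelengths [4], and the current decays as a power of the size $n$.

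The power depends on the reservoirs. For classical chains without a gap, Verheggen [5] proved that the mean current is of order $n^{-1/2}$ in the model of Rubin and Greer [6]. Ajanki and Huveneers [7] proved upper and lower bounds of order $n^{-3/2}$ for the Langevin baths of Casher and Lebowitz [8]. Dhar [9] predicted exponents that vary with the bath spectrum, among them the exponent $1+\nu/2$ that appears below, and Ref. [7] indicates how its bounds extend to that case. Related predictions exist for quantum Langevin baths [10] and for random magnetic fields [11]. A pinning potential independent of the masses leads instead to exponential decay [12]. In all these works a bath acts through a self-energy at an end site.

The Redfield master equation is a different description of the reservoirs [13–15]. Unless the bath is ohmic, its friction is non-local and depends on the whole disordered Hamiltonian. Žunkovič and Prosen [14] reduced the stationary problem to a Lyapunov equation and solved it numerically for random masses. In the gapped chain they found $J\propto n^{-1.4}$ for all the baths, couplings and boundary conditions they tried. Their data for the gapless chain were inconclusive. We know of no later analytical result on this scaling.

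In this paper we prove the universality observed in Ref. [14], correct the exponent to $3/2$ and find the amplitude. We also solve the gapless chain with fixed ends. The results are limits for individual samples, in $L^1$, rather than bounds on the mean. They rest on an exact formula that turns the Redfield current of a long chain into a Landauer integral with a *disorder-dependent* self-energy. A power law survives the gap because the on-site potential of Ref. [14] is proportional to the mass. It shifts the squared frequencies but leaves the extended modes intact.

Section 2 derives the exact expression for the current of a general quadratic system. Section 3 states the theorem for the chain. Subsection 3.1 gives the Landauer reduction, subsections 3.2–3.4 analyze the transmission, subsection 3.5 completes the proof, and subsection 3.6 treats self-averaging. Section 4 is a summary.

## 2. Exact Redfield current for a quadratic boson system

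### 2.1 Lyapunov equation

Let $H=\frac12\underline p\cdot\underline p+\frac12\underline q\cdot\mathbf Q\underline q$ with $\mathbf Q>0$. Two baths $a\in\{L,R\}$ at temperatures $T_a>0$ couple to $X_a=\underline v_a\cdot\underline q$. We assume that no eigenvector of $\mathbf Q$ is orthogonal to $\underline v_L$, and write $\mathbf V=(\underline v_L,\underline v_R)$. The spectral functions are $\Gamma_a(\omega)=\operatorname{sign}(\omega)|\omega|^\nu/(e^{\omega/T_a}-1)$.

We use the Redfield equation of Ref. [14], in which the principal value is dropped:
$$\dot\rho=i[\rho,H]+\sum_a\mathcal D_a\rho,\qquad \mathcal D_a\rho=[\tilde X_a\rho,X_a]+\text{h.c.},\qquad \tilde X_a=\underline v_a\cdot A(\mathbf Q)\Big(\Theta_a(\mathbf Q)\underline q+\tfrac i2\underline p\Big),$$
$$A(u)=\pi u^{(\nu-1)/2},\qquad \Theta_a(u)=\tfrac12\sqrt u\,\coth\frac{\sqrt u}{2T_a}.$$
Another normalization of $\Gamma_a$ would only rescale the couplings.

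The adjoint of $\mathcal D_a$ is $O\mapsto[X_a,O]\tilde X_a+\text{h.c.}$ Applying it to quadratic observables shows that the stationary symmetrized covariance $\mathbf Z$ of $(\underline q,\underline p)$ solves
$$\mathbf B\mathbf Z+\mathbf Z\mathbf B^T+\begin{pmatrix}0&0\\0&\mathbf D_L+\mathbf D_R\end{pmatrix}=0,\qquad \mathbf B=\begin{pmatrix}0&1\\-\mathbf Q&-\mathbf V\mathbf V^TA(\mathbf Q)\end{pmatrix},\tag{1}$$
where $\mathbf D_a=\underline v_a\underline v_a^T(A\Theta_a)(\mathbf Q)+\text{transpose}$.

The solution is unique. Along the flow of $\mathbf B$, the positive form $\underline p\cdot A(\mathbf Q)\underline p+\underline q\cdot A(\mathbf Q)\mathbf Q\underline q$ has derivative $-2|\mathbf V^TA(\mathbf Q)\underline p|^2$. An eigenvalue of $\mathbf B$ on the imaginary axis would therefore give an eigenvector of $\mathbf Q$ orthogonal to $\underline v_L$. So all eigenvalues have negative real part.

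The heat current is
$$J=\operatorname{tr}(H\mathcal D_L\rho)=\underline v_L\cdot A(\mathbf Q)\big(\Theta_L(\mathbf Q)-\mathbf Z^{pp}\big)\underline v_L.\tag{2}$$
In a chain it equals the current through each bond, by the continuity equation. Equations (1) and (2) define $J$ whether or not the stationary Redfield state is positive.

### 2.2 Frequency representation

Put $F=\Theta_L-\Theta_R$ and $f=AF$. Only their values on the spectrum of $\mathbf Q$ matter, so we may modify $A$ and $F$ smoothly elsewhere, keeping $A>0$. For real $\omega$ let
$$w=\omega^2,\qquad g^{[1]}(u)=\frac{g(u)-g(w)}{u-w},\qquad \mathbf r_g=\mathbf V^Tg(\mathbf Q)(\mathbf Q-w)^{-1}\mathbf V .$$
Define the real symmetric $2\times2$ matrices
$$\mathbf a=\mathbf V^TA^{[1]}(\mathbf Q)\mathbf V,\qquad \mathbf b=\frac{\mathbf V^TA(\mathbf Q)f^{[1]}(\mathbf Q)\mathbf V}{A(w)},\qquad \mathbf c=\mathbf V^Tf^{[1]}(\mathbf Q)\mathbf V,$$
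and set $\mathbf W=(1-i\omega\mathbf r_A)^{-1}$ and $\mathbf U=\mathbf W-1-i\omega\mathbf a\mathbf W$. Since $\mathbf r_A$ is real and symmetric, $\|\mathbf W\|\le1$.

**Proposition 1.**
$$J=\int_{\mathbb R}\frac{d\omega}{2\pi}\Big[2F(w)W_{LR}\overline{U_{LR}}+i\omega b_{LR}\big(W_{LL}\overline{U_{LR}}-W_{LR}\overline{U_{LL}}\big)-i\omega c_{LR}W_{LR}\Big].\tag{3}$$

*Proof.* If $T_R=T_L$, the Gibbs covariance, with $\mathbf Z^{pp}=\Theta_L(\mathbf Q)$, solves (1). Subtract it from the general solution and apply Parseval's identity to $e^{t\mathbf B}$. With $\mathbf G=(\mathbf Q-w-i\omega\mathbf V\mathbf V^TA(\mathbf Q))^{-1}$, this gives
$$\Theta_L(\mathbf Q)-\mathbf Z^{pp}=\int_{\mathbb R}\frac{d\omega}{2\pi}\,\omega^2\,\mathbf G\big(\underline v_R\underline v_R^Tf(\mathbf Q)+f(\mathbf Q)\underline v_R\underline v_R^T\big)\mathbf G^\dagger .$$
We use the resolvent identity together with
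$$\mathbf r_A=A(w)\mathbf r_1+\mathbf a,\qquad \mathbf r_{Af}=f(w)\mathbf r_A+A(w)\mathbf b,\qquad \mathbf r_f=f(w)\mathbf r_1+\mathbf c .$$
The result is
$$\begin{aligned}
i\omega\mathbf V^TA(\mathbf Q)\mathbf G\mathbf V&=\mathbf W-1,& i\omega\mathbf V^T\mathbf Gf(\mathbf Q)\mathbf V&=\mathbf U\big(F(w)+i\omega\mathbf b\big)+i\omega\mathbf c,\\
i\omega\mathbf V^T\mathbf G\mathbf V&=\mathbf U/A(w),& i\omega\mathbf V^TA(\mathbf Q)\mathbf Gf(\mathbf Q)\mathbf V&=A(w)\big(F(w)(\mathbf W-1)+i\omega\mathbf W\mathbf b\big).
\end{aligned}$$
Insert these in (2). The two terms containing $b_{RR}$ cancel, and (3) remains. ∎

## 3. Harmonic oscillator chain

With unit bulk spring constant, the chain of Ref. [14] has
$$\mathbf Q=\omega_0^2+\mathbf M^{-1/2}\mathbf K\mathbf M^{-1/2},\qquad \underline x\cdot\mathbf K\underline x=k_L'x_1^2+\sum_{j=1}^{n-1}(x_{j+1}-x_j)^2+k_R'x_n^2,$$
where $\mathbf M=\operatorname{diag}(m_j)$. The couplings are $\underline v_L=\sqrt{\epsilon_L/m_1}\,\underline e_1$ and $\underline v_R=\sqrt{\epsilon_R/m_n}\,\underline e_n$, with $\epsilon_a>0$. As $\mathbf Q$ is a Jacobi matrix, none of its eigenvectors is orthogonal to $\underline v_L$. We write $J_n$ for the current.

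The masses $m_j=\bar m(1+\xi_j)$ are independent and identically distributed in a compact subset of $(0,\infty)$, with $\mathbb E\xi_j=0$ and $\mathbb E\xi_j^2=\sigma^2$. We assume that their law dominates a positive multiple of Lebesgue measure on some interval. This includes the uniform distributions simulated in Ref. [14].

For $\alpha>0$ define
$$\Phi_\alpha(\eta)=\Gamma(\alpha)\int_0^\infty\frac{\cos\eta t}{(1+t^2)^\alpha\cosh(\pi t/2)}\,dt,$$
where $\Gamma$ is Euler's function. Subsection 3.6 shows that $\Phi_\alpha>0$.

**Theorem.** Let $\nu>0$.

**(a) Gapped chain.** Let $\omega_0>0$ and $k_L',k_R'\ge0$. Put
$$\gamma_a=\pi\epsilon_a\omega_0^\nu,\qquad y_a=\frac{\gamma_a}{k_a'^2+\big(\gamma_a+k_a'\omega_0\,a_{aa}(\omega_0)\big)^2},\qquad \Delta=\frac1{e^{\omega_0/T_L}-1}-\frac1{e^{\omega_0/T_R}-1},$$
where $a_{LL},a_{RR}$ are the diagonal entries of $\mathbf a$. Then
$$\mathbb E\left|\,n^{3/2}J_n-\frac{32\,\Delta}{\pi\bar m\sigma^3}\sqrt{y_Ly_R}\;\Phi_{3/2}\Big(\tfrac12\log\frac{y_R}{y_L}\Big)\right|\longrightarrow0.\tag{4}$$
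The pair $(y_L,y_R)$ stays in a compact subset of $(0,\infty)^2$. It converges in law to two independent variables, given by the same formula for semi-infinite chains.

**(b) Gapless chain.** Let $\omega_0=0$ and $k_L',k_R'>0$. Then, in $L^1$,
$$n^{1+\nu/2}J_n\longrightarrow\frac{T_L-T_R}{2\,\bar m^{(1+\nu)/2}}\Big(\frac4\sigma\Big)^{2+\nu}\frac{\sqrt{\epsilon_L\epsilon_R}}{k_L'k_R'}\;\Phi_{1+\nu/2}\Big(\tfrac12\log\frac{\epsilon_Rk_L'^2}{\epsilon_Lk_R'^2}\Big).\tag{5}$$

In part (a), $y_a$ is deterministic for a free end, where $y_a=1/\gamma_a$, and for an ohmic bath, where $\mathbf a=0$.

Below, $c$, $C$ and the constants implied by $\lesssim$ do not depend on $n$, on the frequency or on the sample. The symbol $O(n^{-\infty})$ denotes decay faster than every power.

### 3.1 Reduction to a Landauer formula

The spectrum of $\mathbf Q$ lies in $[\omega_0^2,\Lambda]$ for a constant $\Lambda$. In the gapless case it lies above $c_0/n^2$. We now fix $A$ and $F$ off the spectrum.

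For large $u$ we make $A$ constant and $F$ zero. In the gapped case we do the same near $u=0$, and put $\langle u\rangle=u+1$. In the gapless case $F$ is already smooth at $0$, and we put $\langle u\rangle=u+n^{-2}$. We then replace $A(u)$ near $0$ by $\pi[n^{-2}\tilde\chi(n^2u)]^{(\nu-1)/2}$, where $\tilde\chi$ is smooth and positive on $[0,\infty)$ and is the identity above $c_0/2$.

In both cases, for $u\in[0,\Lambda]$ and $g\in\{A,f\}$,
$$|\partial_u^dg^{[1]}(u)|\le C_d\,\langle u\rangle^{-d}\,\frac{A(u)+A(w)}{\langle u\rangle+\langle w\rangle}.\tag{6}$$
To see this, write $g^{[1]}$ as an average of $g'$ when $\langle u\rangle$ and $\langle w\rangle$ are comparable, and use Leibniz' rule otherwise.

In the gapless case we also need the bound
$$\|\mathbf 1_{[0,\varkappa^2]}(\mathbf Q)\underline v_a\|^2\lesssim\varkappa^3.\tag{7}$$
For the proof, let $\mathbf M^{1/2}\underline x$ be a unit vector in this spectral subspace, so that $\varkappa\gtrsim1/n$. Consider the tensions $t_0=k_L'x_1$, $t_j=x_{j+1}-x_j$ and $t_n=-k_R'x_n$. They satisfy $\|t\|\lesssim\varkappa$ and $\|\nabla t\|=\|\mathbf K\underline x\|\lesssim\varkappa^2$. Hence $t_0^2,\,t_n^2\le\|t\|^2/n+2\|t\|\|\nabla t\|\lesssim\varkappa^3$, which is (7).

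A dyadic decomposition in (7) gives $\underline v_a\cdot(1+A(\mathbf Q))\mathbf Q^{-1}\underline v_a\lesssim1$, since $\nu>0$. By (6), $\omega\mathbf a$ is therefore uniformly bounded in both cases. In the gapless case we also get
$$|\omega a_{aa}|\lesssim|\omega|+(|\omega|+1/n)^\nu.\tag{8}$$

For $\omega>0$, put $\mu=w-\omega_0^2$ and define
$$\Sigma_a=\frac{i\epsilon_a\omega A(w)}{1-i\omega a_{aa}},\qquad \mathcal T=4\operatorname{Im}\Sigma_L\operatorname{Im}\Sigma_R\,\Big|\big(\mathbf K-\mu\mathbf M-\Sigma_L\underline e_1\underline e_1^T-\Sigma_R\underline e_n\underline e_n^T\big)^{-1}_{1n}\Big|^2.\tag{9}$$

**Proposition 2.** Uniformly in the masses,
$$J_n=\int_0^\infty\frac{d\omega}{2\pi}\,F(\omega^2)\,\mathcal T(\omega)+R_n .$$
In the gapped case $R_n=O(n^{-\infty})$. In the gapless case $R_n=O(n^{-1-\nu+\delta})$ for every $\delta>0$.

*Proof.* We first estimate $\mathcal E(\omega)=|\omega|(|a_{LR}|+|b_{LR}|+|c_{LR}|)$. Let $\varkappa=1$ in the gapped case and $\varkappa=n^{-1+\delta}$ in the gapless case. Call a function $g$ *regular* if $|g^{(d)}(u)|\le C_dn^C(u+\varkappa^2)^{-d}$ on $[0,\Lambda]$ for all $d$, with $C$ independent of $d$.

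A regular function satisfies $\underline v_L\cdot g(\mathbf Q)\underline v_R=O(n^{-\infty})$. Indeed, after the substitution $u=\Lambda\sin^2(\vartheta/2)$, its $d$-th derivative in $\vartheta$ is $O(n^C\varkappa^{-d})$. Its $j$-th cosine coefficient is thus $O(n^C(\varkappa j)^{-d})$. Moreover, $\cos j\vartheta$ is a polynomial of degree $j$ in $u$, and $(\mathbf Q^j)_{1n}=0$ for $j<n-1$.

The functions defining $\mathbf a,\mathbf b,\mathbf c$ are $g_1=A^{[1]}$, $g_2=Af^{[1]}/A(w)$ and $g_3=f^{[1]}$. In the gapped case $(1+w)g_i$ is regular by (6), so $\mathcal E=O(n^{-\infty})/(1+|\omega|)$.

In the gapless case, take a smooth cutoff $\chi$ on the scale $\varkappa^2$, equal to $1$ below $\varkappa^2$ and to $0$ above $2\varkappa^2$. Then $(1+w)(1-\chi)g_i$ is regular. By (7) and the Cauchy–Schwarz inequality, a function $g$ supported in $[0,2\varkappa^2]$ satisfies $|\underline v_L\cdot g(\mathbf Q)\underline v_R|\lesssim\varkappa^3\sup|g|$. There are two cases.

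* If $|\omega|\le2\varkappa$, then (6) gives $|\chi g_i|\lesssim n^{C\delta}\varkappa^{\nu-3}$.
* If $|\omega|>2\varkappa$, the function $(1+w)\chi(u)/(u-w)$ is regular. We may thus drop the terms $A(w)\chi/(u-w)$ from $\chi g_1$ and $f(w)\chi/(u-w)$ from $\chi g_3$. The remaining parts, and $\chi g_2$, are $\lesssim n^{C\delta}\varkappa^{\nu-1}\big(1+\varkappa^{\nu-1}/A(w)\big)/w$.

Multiplying by $|\omega|\varkappa^3$ gives in both cases $\mathcal E\lesssim n^{-1-\nu+C\delta}/(1+|\omega|)$.

Now $U_{LR}=(1-i\omega a_{LL})W_{LR}-i\omega a_{LR}W_{RR}$. The real part of the integrand in (3) is therefore
$$2F|W_{LR}|^2+O\big(\mathcal E|W_{LR}|+\mathcal E^2\big).$$
Also $|W_{LR}|\lesssim1/(1+|\omega|)$, because $\|\mathbf r_A\|\lesssim1/w$ for large $w$. So the error integrates to the stated size.

Let $\mathbf W^0$ be $\mathbf W$ with $a_{LR}$ deleted from $\mathbf r_A=A(w)\mathbf r_1+\mathbf a$. Both matrices are contractions, so $\|\mathbf W-\mathbf W^0\|\le\mathcal E$. Replacing $\mathbf W$ by $\mathbf W^0$ thus produces an error of the same kind.

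Finally, let $\mathbf g$ be the $\{1,n\}$ block of $(\mathbf K-\mu\mathbf M)^{-1}$. With $\boldsymbol\epsilon,\boldsymbol\Sigma$ diagonal,
$$\mathbf W^0=\boldsymbol\epsilon^{-1/2}(1-\boldsymbol\Sigma\mathbf g)^{-1}\boldsymbol\epsilon^{1/2}\,(1-i\omega\operatorname{diag}\mathbf a)^{-1}.$$
The off-diagonal entry of $(1-\boldsymbol\Sigma\mathbf g)^{-1}$ is $\Sigma_L$ times the Green function in (9). Since $\operatorname{Im}\Sigma_a=\epsilon_a\omega A(w)/|1-i\omega a_{aa}|^2$, we obtain $4|W^0_{LR}|^2=\mathcal T$. ∎

### 3.2 Transfer matrices

Put $z_a=1/(k_a'-\Sigma_a)$, a point in the upper half-plane. In the gapped case $\operatorname{Im}z_a(\omega_0)=y_a$. Solve
$$t_j=t_{j-1}-\mu m_jx_j,\qquad x_{j+1}=x_j+t_j,\qquad (x_1,t_0)=(z_L,1).$$
Then $(x_n,t_n)^T=\mathsf S\,(z_L,1)^T$ with $\mathsf S\in SL_2(\mathbb R)$, and (9) becomes
$$\mathcal T=\frac{4\operatorname{Im}z_L\operatorname{Im}z_R}{|x_n+z_Rt_n|^2}=\cosh^{-2}\Big(\tfrac12\operatorname{dist}(x_n/t_n,-\bar z_R)\Big),\tag{10}$$
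where dist is the hyperbolic distance. This has three consequences:

* $\mathcal T\le1$.
* Moving $z_L$ or $z_R$ by a distance $d$ changes $\mathcal T$ by at most a factor $e^d$.
* For $z_L=z_R=i$, we have $\mathcal T=4/(2+\operatorname{tr}\mathsf S^T\mathsf S)$.

Write $\mu\bar m=4\sin^2(\kappa/2)$. Until the end of subsection 3.4 we study (10) for small $\kappa>0$ and *deterministic* points
$$z_a=l_a+iy_a\kappa^p,\qquad l_a\in\mathbb R,\quad y_a>0,\quad p\ge0.\tag{11}$$

Cut the chain after site $N$. On the two sites adjacent to the cut, write the left solution as $P_L\big(e^{-i\kappa(j-N-1/2)}+\zeta_Le^{i\kappa(j-N-1/2)}\big)$. Define $P_R,\zeta_R$ from the mirror-image solution started at the right end.

Conservation of flux gives $\operatorname{Im}z_a=|P_a|^2(1-|\zeta_a|^2)\sin\kappa$. Conservation of the Wronskian gives $|x_n+z_Rt_n|=2|P_LP_R|\,|1-\zeta_L\zeta_R|\sin\kappa$. With $h_a=(1+|\zeta_a|^2)/(1-|\zeta_a|^2)$, we obtain the Fabry–Perot formula
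$$\mathcal T=\frac{(1-|\zeta_L|^2)(1-|\zeta_R|^2)}{|1-\zeta_L\zeta_R|^2}=\frac{2}{h_L+h_R}\Big(1+2\operatorname{Re}\sum_{k\ge1}(\zeta_L\zeta_R)^k\Big).\tag{12}$$
The two parts of the chain are independent. The Fourier transform of $1/\cosh$ separates them in the prefactor:
$$\frac2{h_L+h_R}=\frac12\int_{\mathbb R}\frac{h_L^{(-1+it)/2}\,h_R^{(-1-it)/2}}{\cosh(\pi t/2)}\,dt.\tag{13}$$

We describe each part by Prüfer variables, as is customary for weak disorder [16, 17]. Represent a real solution on the bond $(j,j+1)$ by $\phi=re^{i\theta}\in\mathbb C\simeq\mathbb R^2$, with $x_j=\operatorname{Im}(\phi e^{-i\kappa/2})$ and $x_{j+1}=\operatorname{Im}(\phi e^{i\kappa/2})$. Crossing site $j$ consists of a rotation by $\kappa/2$, the shear
$$\phi\mapsto\phi-\tau\xi_j\operatorname{Im}\phi,\qquad \tau=2\tan(\kappa/2),$$
and another rotation by $\kappa/2$. Let $\Pi_{ij}\in SL_2(\mathbb R)$ be the product over the sites $i+1,\dots,j$, and put $\mathcal K=\max_{i\le j\le N}\|\Pi_{ij}\|$.

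Up to a common factor, the real and imaginary parts of the solution start from
$$\phi_0=1+i\tau(\operatorname{Re}z-\tfrac12),\qquad \tilde\phi_0=i\tau\operatorname{Im}z .$$
If $\phi,\tilde\phi$ are their images under $\Pi_{0N}$, then
$$\zeta=-\frac{\phi+i\tilde\phi}{\bar\phi+i\bar{\tilde\phi}},\qquad h=\frac{|\phi|^2+|\tilde\phi|^2}{2\tau\operatorname{Im}z}.\tag{14}$$

**Lemma 3.** Let $\kappa$ be small, and write $\Pi_{0N}\phi_0=re^{i\theta}$.

(i) For every $q\ge2$, $\mathbb E\mathcal K^q\le C_qe^{C_q\kappa^2N}$.

(ii) $\mathbb E\,r^{-1}\lesssim e^{-c\kappa^2N}$.

(iii) Put $E_{t,k}(\kappa)=r^{-1+it}e^{2ik(\theta-N\kappa)}$ and $\varrho(t,k)=-(1+t^2)/16-3k^2/4$. Let $N/n\to1/2$, $\kappa=\lambda/\sqrt n$ and $\kappa'=\lambda'/\sqrt n$, with fixed positive $\lambda\ne\lambda'$. Then
$$\mathbb EE_{t,k}(\kappa)\to e^{\sigma^2\lambda^2\varrho(t,k)/2},$$
$$\mathbb E\big[E_{t,k}(\kappa)E_{t',k'}(\kappa')\big]\to e^{\sigma^2[\lambda^2\varrho(t,k)+\lambda'^2\varrho(t',k')-kk'\lambda\lambda']/2}.$$

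*Proof.* The mean of one step is a rotation, so $|\Pi_{0j}\phi|$ is a submartingale. One step multiplies its $q$-th moment by at most $1+C_q\kappa^2$. Doob's inequality, together with $\Pi_{ij}=\Pi_{0j}\Pi_{0i}^{-1}$ and $\|\Pi^{-1}\|=\|\Pi\|$, proves (i).

Put $\beta=-\tau\xi_j$, $\varsigma=(-1+it)/2$ and $g=e^{-i\theta}\sin\theta$. The shear multiplies $r^{-1+it}e^{2ik\theta}$ by
$$(1+\beta g)^{\varsigma+k}(1+\beta\bar g)^{\varsigma-k}=1+\beta G_1(\theta)+\beta^2G_2(\theta)+O(\kappa^3).$$
The angular means of $g$, $g^2$ and $|g|^2$ are $-i/2$, $-1/4$ and $1/2$. Hence the means of $G_1$ and $G_2$ are $-ik$ and $\varrho(t,k)$.

Choose a periodic $P$ with $P'=\sigma^2(\varrho-G_2)$, and let $\mathcal G=r^{-1+it}e^{2ik\theta}(1+\kappa P(\theta))$. One step increases $\theta$ by $\kappa-\beta\sin^2\theta+O(\kappa^2)$. Therefore
$$\mathbb E[\mathcal G_{j+1}\mid\phi_j]=e^{2ik\kappa}(1+\kappa^2\sigma^2\varrho)\,\mathcal G_j+O(\kappa^3/r_j).$$
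For $t=k=0$, $\mathcal G$ is comparable to $1/r$, and iteration proves (ii). In general the accumulated error is $O(N\kappa^3)$, which gives the first limit in (iii).

For two wave numbers, the mean of the product of the multipliers has one additional second-order term. It is $\kappa\kappa'\sigma^2$ times the product of the two functions $G_1$, and its angular mean is $-kk'\kappa\kappa'\sigma^2$. We use a corrector $1+n^{-1/2}P(\theta,\theta')$, found by inverting $\lambda\partial_\theta+\lambda'\partial_{\theta'}$ on the oscillating terms. These are harmonics $e^{2i(j\theta+j'\theta')}$ with $jj'=0$ or $|j|=|j'|=1$, so the inversion is possible for $\lambda\neq\lambda'$. By (i), the errors sum to $O(n^{-1/2})$. ∎

### 3.3 Bounds on the mean transmission

The transmission consists of narrow resonances, so weak convergence of the phases is not enough to control its mean. We use a finite-dimensional form of Malliavin's integration by parts. Each half of the chain gains a factor $1/k$, which makes the series (12) summable.

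**Proposition 4.** Fix $c_1>0$. There is $\kappa_0>0$ such that, for $c_1/n\le\kappa\le\kappa_0$,
$$\mathbb E\mathcal T\lesssim e^{-c\kappa^2n},\tag{15}$$
$$\mathbb E\mathcal T\lesssim\kappa^{1+p}\Big(1+\frac1{\kappa^2n}\Big)e^{-c\kappa^2n}+e^{-c\min(n,\kappa^{-2})}.\tag{16}$$

*Proof.* From (12), $\mathcal T\le8h_R/h_L$. Cut at $N=n$ and use $\mathcal T\le\sqrt{\mathcal T}$, (14) and Lemma 3(ii). This proves (15).

For (16), cut in the middle and consider one half. By assumption, the law of $\xi_j$ is a mixture containing, with some weight $\varpi>0$, a density $\rho_0$ proportional to $(\xi-\xi_-)^4(\xi_+-\xi)^4$ on an interval $[\xi_-,\xi_+]$. Mark the sites drawn from this component.

Let $\mathcal I$ be the set of marked sites among the last $N_1=\min(N,\lfloor\kappa^{-2}\rfloor)$ sites. The event $\mathcal A=\{|\mathcal I|\ge\varpi N_1/2\}$ fails with probability at most $e^{-cN_1}$. Since $\mathcal T\le1$, this accounts for the last term in (16). It remains to estimate
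$$I_k(t)=\mathbb E\big[\mathbf 1_{\mathcal A}\,h^{(-1+it)/2}\zeta^k\big].$$

Condition on the first $N-N_1$ masses, and let $h_*,\zeta_*$ be the values reached there. In this proof $\mathcal K$ refers to the last $N_1$ steps, so all its moments are bounded. These steps act on $\zeta_*$ by an automorphism of the disc. By Poisson's formula, $\zeta^k$ is an average of $(-e^{2i\theta})^k$ over real solutions, with a measure depending only on $\zeta_*$. It therefore suffices to treat one real solution, uniformly in its initial angle.

Let $D=\sum_{j\in\mathcal I}\partial/\partial\xi_j$. Differentiating the shears gives, for the final phase,
$$D\theta=\tau\sum_{j\in\mathcal I}x_j^2/r^2 .$$
Each step advances the phase by $\kappa(1+\xi_j\sin^2\theta_j)+O(\kappa^2)$, which lies in $[c\kappa,C\kappa]$. Also $\kappa N_1\gtrsim1$. Hence at most $C(\delta+\kappa)N_1$ sites have $|\sin\theta_j|<\delta$. For small $\delta$ and $\kappa_0$ this number is below $\varpi N_1/4$. On $\mathcal A$ it follows that
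$$D\theta\gtrsim\kappa N_1\mathcal K^{-2}.$$
The product rule gives $\|D\Pi_{ij}\|\lesssim\kappa N_1\mathcal K^2$, and consequently
$$|D\log h|\lesssim\kappa N_1\mathcal K^C,\qquad |D^2\theta|\lesssim(\kappa N_1)^2\mathcal K^C .$$

The score $\Xi=-\sum_{j\in\mathcal I}(\rho_0'/\rho_0)(\xi_j)$ is a sum of independent centered variables, so $\mathbb E\Xi^2\lesssim N_1$. Put $g=h^{(-1+it)/2}$. Integration by parts at fixed marks gives, for $k\ge1$,
$$\mathbb E\big[\mathbf 1_{\mathcal A}\,ge^{2ik\theta}\big]=\frac1{2ik}\,\mathbb E\Big[\mathbf 1_{\mathcal A}\,e^{2ik\theta}\Big(\frac{g\,\Xi-Dg}{D\theta}+\frac{g\,D^2\theta}{(D\theta)^2}\Big)\Big].$$
We have $|g|\le\mathcal Kh_*^{-1/2}$. By (14) and Lemma 3(ii), $\mathbb Eh_*^{-1/2}\lesssim\kappa^{(1+p)/2}e^{-c\kappa^2n}$. The Cauchy–Schwarz inequality now yields
$$|I_k(t)|\lesssim\frac{1+|t|}{1+k}\Big(1+\frac1{\kappa\sqrt n}\Big)\kappa^{(1+p)/2}e^{-c\kappa^2n}.$$
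For $k=0$ this bound is immediate. Multiply the bounds for the two halves, integrate over $t$ as in (13), and sum over $k$ in (12). This gives (16). ∎

### 3.4 Transmission in the scaling window

Put $\eta=\frac12\log(y_R/y_L)$ and
$$\Psi(s,\eta)=\int_0^\infty\frac{\cos\eta t}{\cosh(\pi t/2)}\,e^{-s(1+t^2)/2}\,dt .$$

**Proposition 5.** For $\psi\in C_c^\infty(0,\infty)$ and $\kappa=\lambda/\sqrt n$,
$$\int\psi(\lambda)\frac{\mathcal T}{2\kappa^{1+p}\sqrt{y_Ly_R}}\,d\lambda\longrightarrow\int\psi(\lambda)\,\Psi(\sigma^2\lambda^2/8,\eta)\,d\lambda\qquad\text{in }L^1 .$$

*Proof.* Cut in the middle. By (12), the left side is $Y_0+2\operatorname{Re}\sum_{k\ge1}Y_k$, where
$$Y_k=\int\frac{\psi(\lambda)\,(\zeta_L\zeta_R)^k}{\kappa^{1+p}\sqrt{y_Ly_R}\,(h_L+h_R)}\,d\lambda .$$
Let $\mathcal K(\kappa)$ be the larger of the values for the two halves. Its moments are bounded on the support of $\psi$.

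*Fixed $k$.* Since $|\tilde\phi/\phi|\lesssim\kappa\mathcal K^2$, equations (13) and (14) give
$$Y_k=\frac12\int d\lambda\,\psi(\lambda)\,e^{2ik\lambda\sqrt n}\int_{\mathbb R}\frac{e^{i\eta t}E^L_{t,k}(\kappa)E^R_{-t,k}(\kappa)}{\cosh(\pi t/2)}\,dt+o(1)\qquad\text{in }L^2 .$$
We compute moments by Lemma 3(iii) and dominated convergence. For $k=0$, $\mathbb EY_0$ tends to the claimed limit and $\mathbb EY_0^2$ tends to its square.

For $k\ge1$, $\mathbb E|Y_k|^2$ is, up to $o(1)$, the integral of $e^{2ik(\lambda-\lambda')\sqrt n}$ against bounded functions that converge for $\lambda\ne\lambda'$. It tends to zero by the Riemann–Lebesgue lemma.

*Large $k$.* The product rule gives $\|\partial_\kappa^d\Pi_{ij}\|\lesssim n^d\mathcal K^{d+1}$ for $d\le3$. Bounding the supremum of $\mathcal K^q$ by its average plus its total variation shows that $\mathbb E\sup_\kappa\mathcal K^q\le C_qn$ for every $q$. So for any $\delta>0$, outside an event of probability $O(n^{-\infty})$, we have $\mathcal K\le n^\delta$ throughout the window. Fix $\delta$ small and work outside that event.

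Site $j$ contributes
$$\frac{\frac12(r_{j-1}^2+r_j^2)+\tau'(\kappa)\,\xi_jx_j^2}{r^2}$$
to $\partial_\kappa\theta$. Here $x_j^2\le\min(r_{j-1}^2,r_j^2)$ and $\tau'(\kappa)\xi_j\ge-1+c$. The initial vector contributes $O(\mathcal K^2)$. Hence $\partial_\kappa\theta\gtrsim n\mathcal K^{-2}$.

By (14), $\zeta=-e^{2i\theta}(1+e)$, where $|\partial_\kappa^de|\lesssim\kappa n^d\mathcal K^C$ for $d\le3$. Thus $\Omega=\partial_\kappa\log(\zeta_L\zeta_R)$ satisfies
$$|\Omega|\gtrsim n\mathcal K^{-2},\qquad |\partial_\kappa^d\Omega|\lesssim n^{d+1}\mathcal K^C\quad(d\le2).$$
The factor multiplying $(\zeta_L\zeta_R)^k$ in $Y_k$ has $d$-th derivative $O(n^d\mathcal K^C)$. Integrating by parts twice, with $(\zeta_L\zeta_R)^k=(k\Omega)^{-1}\partial_\kappa(\zeta_L\zeta_R)^k$, gives
$$|Y_k|\lesssim k^{-2}\int_{\operatorname{supp}\psi}\mathcal K^C\,d\lambda .$$

On the exceptional event, the part of (12) with $k>k_0$ is $O(k_0)$, because $\mathcal T\le1$. Therefore $\limsup_n\mathbb E\,|\operatorname{Re}\sum_{k>k_0}Y_k|\lesssim1/k_0$. Let $k_0\to\infty$. ∎

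### 3.5 Current of the disordered chain

We now prove the theorem. Put $(p,\alpha)=(0,3/2)$ in the gapped case and $(p,\alpha)=(\nu,1+\nu/2)$ in the gapless case. In Proposition 2, $R_n=o(n^{-\alpha})$, so it remains to evaluate the Landauer integral.

*Frequencies outside the long-wavelength range.* On the support of $F$, the points $z_a(\omega)$ stay in a compact subset of the upper half-plane, provided in the gapless case that $\omega$ is bounded away from zero. There (10) gives $\mathcal T\lesssim\|\mathsf S\|^{-2}$.

For $\mu\le0$ we have $\|\mathsf S\|\ge n-1$. These frequencies contribute $O(n^{-2})$, and they occur only in the gapped case.

For fixed $\mu>0$, the one-step matrices are conjugate to those of an Anderson model with non-degenerate potential $\mu m_j$. We use Furstenberg's theorem in the following form [18]: if $\mathsf S_N$ is the product of $N$ such matrices, then $N^{-1}\mathbb E\log|\mathsf S_N\phi|$ converges to a positive limit, uniformly over unit vectors $\phi$.

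We continue as in Ref. [19]. For some $N$, the inequality $\mathbb E\log|\mathsf S_N\phi|\ge1$ holds for all unit $\phi$ in a neighborhood of $\mu$. For small $\delta$ this implies $\mathbb E|\mathsf S_N\phi|^{-\delta}\le1-\delta/2$. Iteration and compactness give $\mathbb E\|\mathsf S\|^{-2}\lesssim e^{-cn}$ on compact sets of positive $\mu$.

*The longest wavelengths.* In the gapped case, the range $0<\kappa\le1/n$ has length $O(n^{-2})$ in $\omega$.

In the gapless case, consider $w\le c_0/(2n^2)$. Compare $\mathbf W^0$ with the diagonal contraction obtained by deleting $(\mathbf r_1)_{LR}$. This gives $|W^0_{LR}|\le\omega A(w)|(\mathbf r_1)_{LR}|\lesssim n^{-\nu}$, since $\underline v_a\cdot\mathbf Q^{-1}\underline v_a\lesssim1$. This range contributes $O(n^{-1-2\nu})$.

*Restriction to the window.* We are left with $c_1/n\le\kappa\le\kappa_0$. In the gapped case $z_a(\omega)$ is at bounded distance from $i$. In the gapless case, (8) and (9) show that it is at distance $O(\kappa+\kappa^\nu)$ from the point (11) with
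$$l_a=1/k_a',\qquad y_a=\frac{\pi\epsilon_a}{k_a'^2\,\bar m^{\nu/2}}.\tag{17}$$
So Proposition 4 applies in both cases. By (15), the range $\kappa\ge n^{-1/3}$ is negligible. Below that value, the last term of (16) is negligible.

Up to a factor $1+O(\kappa^2)$, we have
$$F\,d\omega=\frac{\Delta}{\bar m}\,\kappa\,d\kappa\quad\text{(gapped)},\qquad F\,d\omega=\frac{T_L-T_R}{\sqrt{\bar m}}\,d\kappa\quad\text{(gapless)}.\tag{18}$$
After multiplication by $n^\alpha$, the mean absolute integrand in the variable $\lambda=\kappa\sqrt n$ is therefore at most
$$C\lambda^{2\alpha-1}(1+\lambda^{-2})e^{-c\lambda^2}.$$
This is integrable because $\alpha>1$. We may thus insert a cutoff $\psi\in C_c^\infty(0,\infty)$, at a cost in $L^1$ that vanishes as $\psi\uparrow1$. The limiting integral is
$$\int_0^\infty\lambda^{2\alpha-1}\Psi(\sigma^2\lambda^2/8,\eta)\,d\lambda=\frac12\Big(\frac4\sigma\Big)^{2\alpha}\Phi_\alpha(\eta).\tag{19}$$

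*Gapless chain.* In the window, replacing $z_a(\omega)$ by the point given by (17) changes $\mathcal T$ by a factor $1+o(1)$. Proposition 5, together with (18) and (19), gives (5).

*Gapped chain.* Here $z_a(\omega)$ remains random. At $\omega=\omega_0$, approximate $A^{[1]}$ uniformly on $[\omega_0^2,\Lambda]$ by polynomials of degree less than $\ell$. It follows that $a_{aa}(\omega_0)$ is close to a function of the $\ell$ masses nearest to end $a$. This function does not depend on $n$, and the error tends to zero uniformly as $\ell\to\infty$. This proves the assertions about $(y_L,y_R)$.

Let $z_a^{(\ell)}$ be the corresponding approximation of $z_a(\omega_0)$. Since $z_a(\omega)$ is uniformly Lipschitz near $\omega_0$, replacing it by $z_a^{(\ell)}$ changes $\mathcal T$ in the window by a factor that tends to $1$ as $n\to\infty$ and then $\ell\to\infty$.

Fix $\ell$ and condition on the outer $2\ell$ masses. Transfer through $\ell$ sites sends $z_a^{(\ell)}$ to $z_a^{(\ell)}+\ell+O_\ell(\kappa^2)$. The inner chain is independent of these points, so Proposition 5 applies to it with $p=0$ and $y_a=\operatorname{Im}z_a^{(\ell)}$.

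These points lie in a compact set. Hence (16) bounds the conditional expectations uniformly, and the convergence holds in $L^1$ without conditioning. Use (18) and (19), and then let $\ell\to\infty$. This gives (4) and completes the proof. ∎

### 3.6 Absence of self-averaging

Let $\mathcal N,\mathcal N'$ be independent normal variables with mean and variance $s/2$. By (13),
$$\sqrt{y_Ly_R}\,\Psi(s,\eta)=2\,\mathbb E\Big[\big(e^{2\mathcal N}/y_L+e^{2\mathcal N'}/y_R\big)^{-1}\Big].$$
By (19), $\Phi_\alpha$ is therefore positive, and $\sqrt{y_Ly_R}\,\Phi_\alpha(\eta)$ is strictly increasing in each $y_a$.

**Corollary.** Let $\omega_0>0$, $k_L'>0$, $T_L\ne T_R$ and $\nu\in(0,1)\cup(1,3)$. Then $n^{3/2}J_n$ converges in law to a random variable that is not almost surely constant.

*Proof.* Put $b=(\nu-1)/2$. For the semi-infinite chain, the Stieltjes representation of $u^b$ gives
$$a_{LL}(\omega_0)=\epsilon_L\sin(\pi b)\int_0^\infty\frac{u^b}{\omega_0^2+u}\,\big(\mathbf K+(\omega_0^2+u)\mathbf M\big)^{-1}_{11}\,du .$$
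The matrix element is strictly decreasing in $m_1$. So, with the other masses fixed, $a_{LL}$ is strictly monotone in $m_1$. The map $a_{LL}\mapsto y_L$ is at most two-to-one, and $m_1$ has infinite support. Hence $y_L$ is not constant. The claim follows from (4), the independence of $y_L$ and $y_R$, and the monotonicity above. ∎

The corollary covers the sub-ohmic ($\nu=1/2$) and super-ohmic ($\nu=2$) gapped chains with fixed ends simulated in Ref. [14].

## 4. Summary

We obtained an exact frequency representation of the Redfield heat current for a quadratic boson system. For a long chain it reduces to a Landauer integral. The non-local friction enters through the self-energies (9), which depend on the masses near the ends.

In the gapped disordered chain the current decays as $n^{-3/2}$ for all spectral exponents, couplings and boundary conditions, with the amplitude (4). The universality seen in Ref. [14] is thus correct, while the fitted exponent $1.4$ is not the asymptotic one. The amplitude is not universal, and with fixed ends and non-ohmic baths it can fluctuate from sample to sample even as $n\to\infty$.

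In the gapless chain with fixed ends the current is self-averaging and obeys (5). The exponent is $5/4$, $3/2$ and $2$ for $\nu=1/2$, $1$ and $2$, respectively; the ohmic value is that of the classical Casher–Lebowitz chain [7]. We have not treated free ends at exactly $\omega_0=0$, nor baths with two different spectral exponents.
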